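\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[a4paper,textwidth=14.5cm,top=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{\bar{x}}
\newcommand{\oeps}{\Omega_\e}
\newcommand{\oef}{\Omega_\e^f}
\newcommand{\oes}{\Omega_\e^s}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\T}{\mathcal{T}_\e}
\newcommand{\M}{\mathcal{M}_\e}
\newcommand{\W}{\mathcal{W}}
\newcommand{\KL}{\mathrm{KL}_\e}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\rats}{\overset{2}{\rightharpoonup}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A short derivation of the Biot-plate system\\ for a thin poroelastic layer}
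\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quasistatic Stokes flow coupled to linear elasticity in a periodic layer whose period and thickness are both of order $\e$. Gahn proved that the limit $\e\to0$ is a Biot-plate system, in which a generalized Darcy law is coupled to a Kirchhoff--Love plate. We give a short, self-contained proof of this theorem under weaker assumptions on the time regularity of the loads. The displacement of both phases is split into a remainder and a Kirchhoff--Love field, obtained by averaging in the solid strip at the top of the layer. This splitting yields the uniform estimates, the form of the limits and the mass balance. Beyond basic Sobolev theory, we use only Korn's inequality and the solvability of the divergence equation on fixed Lipschitz domains.
\end{abstract}

\section{Introduction}

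The subject of this paper is the theorem of Gahn \cite[Theorem 2]{Gahn} on simultaneous homogenization and dimension reduction for a thin elastic layer with fluid-filled pores. The proof in \cite{Gahn} has many ingredients. It starts from a Galerkin scheme, and its a priori estimates descend from the twice differentiated equations. From \cite{GJN} it imports an extension operator, a Korn inequality, a lateral trace estimate and a two-scale compactness theorem for perforated plates. The pressure is bounded through a restriction operator. Darcy's law is reached through a two-pressure decomposition, which in turn needs a Helmholtz decomposition and a density theorem with mixed boundary conditions.

We use none of these. Our starting point is a hypothesis of the model: the fluid stays away from the top of the layer. The layer therefore carries an unperforated strip, clamped along its whole edge. Averaging a displacement in this strip gives a Kirchhoff--Love field. The construction is local and reproduces rigid displacements, so Korn's inequality in one cell controls the remainder in both phases (Lemma \ref{lem:split}). The remainder has order $1$ in the fluid, where its limit is the seepage displacement. It has order $\e$ in the solid, where its rescaled limit is the elastic corrector. Existence and the uniform estimates then come from one linear equation in a Hilbert space, and the pressure is recovered cell by cell. The limit system follows from three test functions and the divergence theorem.

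Biot's equations in bulk domains were justified by homogenization in \cite{GM,CFGM}. From this literature we take the use of a single displacement for both phases, and of pressure test fields that enter the solid. Poroelastic plates were derived from the bulk Biot system in \cite{MM}, and from the pore scale in \cite{BHVZ}. In both works the pores are much smaller than the thickness, and the limit is different. The closest relative of Lemma \ref{lem:split} is Griso's decomposition of a plate displacement into a Kirchhoff--Love part and a residual \cite{Griso}, which is combined with unfolding for composite plates in \cite{CGO}. We prove the version needed here by an argument of Bramble--Hilbert type. Unfolding is due to Cioranescu, Damlamian and Griso \cite{CDG}, and the moving average used below is the Steklov smoothing familiar from \cite{ZP}. Testing with oscillating solenoidal fields goes back to Tartar \cite{Tartar}. The cell problems, the types of test functions and the final uniqueness argument are those of \cite{Gahn}. What we contribute is the splitting based on the solid strip, and the short route to the theorem that it opens.

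Section \ref{sec:micro} describes the model and Section \ref{sec:main} states the results. Section \ref{sec:exist} contains the splitting, existence and the a priori estimates. Compactness is treated in Section \ref{sec:comp}, and the limit is identified in Section \ref{sec:limit}. The appendices state the two classical results we use and prove two facts about unfolding.

\subsection{Notations}

We write $x=(\x,x_n)$, and $D(\phi)$ is the symmetric gradient. Vectors in $\R^{n-1}$ and matrices in $\R^{(n-1)\times(n-1)}$ are padded with zeros when necessary. The space $H^1(G,\Gamma_0)$ consists of the functions in $H^1(G)$ with zero trace on $\Gamma_0$. Constants $C$ do not depend on $\e$. On the layer $\oeps$ we use the scaled products
\[
(\phi,\psi):=\frac1\e\int_{\oeps}\phi\cdot\psi\,dx,\qquad \|\phi\|^2:=(\phi,\phi).
\]
An index $f$, $s$ or $+$ restricts the integral to the set $\oef$, $\oes$ or $\oeps^+$ defined below. Norms indexed by a function space are unscaled. Two-scale convergence $\rats$ and the unfolding operator $\T$ are recalled in Appendix \ref{app:unfold}.

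\section{The microscopic model}\label{sec:micro}

\subsection{Microscopic geometry}

Let $Y=(0,1)^{n-1}$, $Z=Y\times(-1,1)$ and $S=Y\times\{\pm1\}$. The cell $Z$ is the disjoint union of two connected Lipschitz domains $Z_f$, $Z_s$ and their interface $\Gamma$. Each phase meets opposite lateral faces in matching sets. We assume:
\begin{enumerate}[label=(G\arabic*)]
\item The fluid does not touch the top or the bottom: $\overline{Z_f}\subset\{|y_n|<1-\delta\}$ for some $\delta>0$. We put $Z_+:=Y\times(1-\delta,1)\subset Z_s$.
\item The fluid crosses each lateral face: for each $i<n$, the periodic repetition of $\overline{Z_f}$ contains a ball centred on the face $\{y_i=0\}$ of $Z$.
\end{enumerate}
Condition (G2) is implicit in \cite{Gahn}, which uses that the permeability is positive definite. The permeability vanishes in the direction $e_i$ if the corresponding face is closed to the fluid.

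Let $\Sigma\subset\R^{n-1}$ be an open box. The parameter $\e\le1$ tends to zero through values for which $\overline\Sigma$ is a union of cubes $\e(k+\overline Y)$, $k\in\Z^{n-1}$. We set $\oeps=\Sigma\times(-\e,\e)$. The open sets $\oef$, $\oes$, $\oeps^+$ and the interface $\Gamma_\e$ are its parts generated periodically by $\e Z_f$, $\e Z_s$, $\e Z_+$ and $\e\Gamma$. Each face of $\Sigma$ belongs either to $\partial_D\Sigma$ or to $\partial_N\Sigma$. By $\partial_D\oes$ we denote the whole lateral boundary of the solid, and by $\partial_D\oef$ the lateral boundary of the fluid over $\partial_D\Sigma$.

The space $H^1_\#(Z)$ consists of the $Y$-periodic $H^1$-functions, and $H^1_\#(Z_s)$ is the closure in $H^1(Z_s)$ of their restrictions. We also need
\[
\W:=\{\omega\in H^1_\#(Z)^n:\ \omega=0\text{ in }Z_s,\ \nabla_y\cdot\omega=0\}
\]
and the bounded functional on $H^1(Z_s)^n$
\[
\Lambda(\theta):=\int_S\theta\cdot\nu\,d\sigma-\int_{Z_s}\nabla_y\cdot\theta\,dy .
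\]
It measures the change of pore volume. Indeed, by the divergence theorem,
\begin{equation}\label{eq:Lambda}
\Lambda(\theta)=\int_{Z_f}\nabla_y\cdot\theta\,dy=-\int_\Gamma\theta\cdot\nu_s\,d\sigma\qquad\text{for }\theta\in H^1_\#(Z)^n,
\end{equation}
where $\nu_s$ is the outer normal of $Z_s$.

\subsection{Microscopic equations and weak formulation}

The velocity $v_\e$, the pressure $p_\e$ and the displacement $u_\e$ satisfy, for $t\in(0,T)$,
\begin{align*}
-\e\nabla\cdot D(v_\e)+\nabla p_\e=f_\e,\qquad \nabla\cdot v_\e&=0&&\text{in }\oef,\\
-\e^{-1}\nabla\cdot(AD(u_\e))&=g_\e&&\text{in }\oes,\\
v_\e=\partial_tu_\e,\qquad(\e D(v_\e)-p_\e I)\nu&=\e^{-1}AD(u_\e)\nu&&\text{on }\Gamma_\e.
\end{align*}
Moreover $u_\e=0$ on $\partial_D\oes$, $v_\e=0$ on $\partial_D\oef$, the rest of $\partial\oeps$ is free of traction, and $u_\e(0)=0$. Let $h_\e$ equal $f_\e$ in $\oef$ and $g_\e$ in $\oes$, and put $X_\e:=H^1(\oeps,\partial_D\oef\cup\partial_D\oes)^n$.

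\begin{definition}
A weak solution is a triple
\[
v_\e\in L^2((0,T),H^1(\oef,\partial_D\oef))^n,\quad p_\e\in L^2((0,T)\times\oef),\quad u_\e\in H^1((0,T),H^1(\oes,\partial_D\oes))^n
\]
with $\nabla\cdot v_\e=0$, $v_\e=\partial_tu_\e$ on $\Gamma_\e$ and $u_\e(0)=0$, such that for almost every $t$ and all $\phi\in X_\e$
\begin{equation}\label{eq:micro}
(D(v_\e),\e D(\phi))_f-(p_\e,\nabla\cdot\phi)_f+(\e^{-1}AD(u_\e),D(\phi))_s=(h_\e,\phi).
\end{equation}
\end{definition}

\subsection{Assumptions on the data}

\begin{enumerate}[label=(A\arabic*)]
\item The constant tensor $A$ defines a symmetric, positive definite bilinear form on the symmetric matrices.
\item We have $h_\e(0)=0$ and
\[
\|h_\e\|_{H^2((0,T),L^2(\oeps))}+\e^{-1}\|h_\e^n\|_{H^2((0,T),L^2(\oeps))}\le C\sqrt\e .
\]
There are $f_0,g_0\in L^2((0,T)\times\Sigma)^{n-1}$ and square integrable $f_1^n(t,\x,y)$, $g_1^n(t,\x,y)$ with
\[
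f_\e\rats f_0,\quad \e^{-1}f_\e^n\rats f_1^n\quad\text{in the fluid},\qquad
g_\e\rats g_0,\quad \e^{-1}g_\e^n\rats g_1^n\quad\text{in the solid}.
\]
\end{enumerate}
These conditions follow from those of \cite{Gahn}, where the loads have four time derivatives and three of them are bounded uniformly.

\section{Main results and the Biot law}\label{sec:main}

\begin{theorem}\label{thm:exist}
The microscopic problem has exactly one weak solution. It satisfies $p_\e(0)=0$ and
\[
\|D(v_\e)\|_{H^1((0,T),L^2(\oef))}+\|p_\e\|_{H^1((0,T),L^2(\oef))}+\e^{-1}\|D(u_\e)\|_{H^1((0,T),L^2(\oes))}\le C\sqrt\e .
\]
\end{theorem}

The coefficients $a^*,b^*,c^*,B^1,B^2,\alpha^h,K$ and the cell solutions $\chi,\chi_0,q_i$ in the next theorem are defined in \eqref{eq:cellchi}--\eqref{eq:coeff} and \eqref{eq:cellq}. We put $d_n^f=\int_{Z_f}y_n\,dy$ and $\overline{f_1^n}=\int_{Z_f}f_1^n\,dy$, and define $d_n^s$ and $\overline{g_1^n}$ likewise over $Z_s$. For a tangential field $U(\x)$ and a scalar $V(\x)$ let
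\begin{align*}
E(U,V)&:=D_{\x}(U)-y_n\nabla_{\x}^2V,\\
P(U,V)&:=(B^1-|Z_f|I):D_{\x}(U)+(B^2+d_n^fI):\nabla_{\x}^2V .
\end{align*}

\begin{theorem}\label{thm:main}
The following Biot-plate system on $(0,T)\times\Sigma$ has a unique weak solution $(p_0,\tu_1,u_0^n)$:
\begin{align*}
\alpha^h\partial_tp_0+\nabla_{\x}\cdot\big(K(f_0-\nabla_{\x}p_0)\big)&=\partial_tP(\tu_1,u_0^n),\\
-\nabla_{\x}\cdot\big(a^*D_{\x}(\tu_1)+b^*\nabla_{\x}^2u_0^n+p_0[B^1-|Z_f|I]\big)&=|Z_f|f_0+|Z_s|g_0,\\
\nabla_{\x}^2:\big((b^*)^tD_{\x}(\tu_1)+c^*\nabla_{\x}^2u_0^n+p_0[B^2+d_n^fI]\big)&=\overline{f_1^n}+\overline{g_1^n}+\nabla_{\x}\cdot(d_n^ff_0+d_n^sg_0),
\end{align*}
with $K(f_0-\nabla_{\x}p_0)\cdot\nu=0$ on $\partial_D\Sigma$, $p_0=0$ on $\partial_N\Sigma$, with $\tu_1$, $u_0^n$, $\nabla_{\x}u_0^n$ vanishing on $\partial\Sigma$, and with zero initial values. For $i<n$ and $\beta=0,1$, the whole sequence of microscopic solutions satisfies, in the solid,
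\begin{gather*}
\e^{-1}\partial_t^\beta u_\e^i\rats\partial_t^\beta(\tu_1^i-y_n\partial_iu_0^n),\qquad
\partial_t^\beta u_\e^n\rats\partial_t^\beta u_0^n,\\
\e^{-1}D(\partial_t^\beta u_\e)\rats\partial_t^\beta\big(E(\tu_1,u_0^n)+D_y(u_2)\big),
\end{gather*}
and in the fluid
\[
\e^{-1}v_\e^i\rats v_1^i,\qquad v_\e^n\rats\partial_tu_0^n,\qquad D(v_\e)\rats D_y(w_1),\qquad\partial_t^\beta p_\e\rats\partial_t^\beta p_0 .
\]
Here $v_1=w_1+\partial_t\tu_1-y_n\partial_t\nabla_{\x}u_0^n$ and
\begin{equation}\label{eq:correctors}
u_2=\chi\big(D_{\x}(\tu_1),\nabla_{\x}^2u_0^n\big)+p_0\chi_0,\qquad w_1=\sum_{i=1}^{n}(f_0-\nabla_{\x}p_0)_i\,q_i .
\end{equation}
The Darcy velocity is
\[
\int_{Z_f}v_1\,dy=K(f_0-\nabla_{\x}p_0)+|Z_f|\partial_t\tu_1-d_n^f\partial_t\nabla_{\x}u_0^n .
\]
\end{theorem}

A weak solution of the macroscopic system is a triple
\begin{gather*}
p_0\in L^2((0,T),H^1(\Sigma,\partial_N\Sigma))\cap H^1((0,T),L^2(\Sigma)),\\
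\tu_1\in H^1((0,T),H^1_0(\Sigma))^{n-1},\qquad u_0^n\in H^1((0,T),H_0^2(\Sigma))
\end{gather*}
that vanishes at $t=0$ and satisfies, for almost every $t$ and all $\psi\in H^1(\Sigma,\partial_N\Sigma)$, $U\in H_0^1(\Sigma)^{n-1}$, $V\in H^2_0(\Sigma)$,
\begin{align}
\int_\Sigma\alpha^h\partial_tp_0\,\psi+K(\nabla_{\x}p_0-f_0)\cdot\nabla_{\x}\psi\,d\x&=\int_\Sigma\partial_tP(\tu_1,u_0^n)\,\psi\,d\x,\label{eq:darcy}\\
\mathcal A(\tu_1,u_0^n;U,V)+\int_\Sigma p_0P(U,V)\,d\x&=\ell(U,V).\label{eq:plate}
\end{align}
The symmetric form $\mathcal A$ and the load $\ell$ are
\begin{align*}
\mathcal A(U',V';U,V)&:=\int_\Sigma\big(a^*D_{\x}(U')+b^*\nabla_{\x}^2V'\big):D_{\x}(U)+\big((b^*)^tD_{\x}(U')+c^*\nabla_{\x}^2V'\big):\nabla_{\x}^2V\,d\x,\\
\ell(U,V)&:=\int_\Sigma(\overline{f_1^n}+\overline{g_1^n})V+(|Z_f|f_0+|Z_s|g_0)\cdot U-(d_n^ff_0+d_n^sg_0)\cdot\nabla_{\x}V\,d\x .
\end{align*}

\begin{remark}
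Theorem \ref{thm:main} is \cite[Theorem 2]{Gahn} together with the convergences that define its limit functions; see also Remark \ref{rem:ext}. We have adjusted two points of notation in the arXiv version. The factor $|Z_s|^{-1}$ printed in the definition of $a^*,b^*,c^*$ is omitted, as the derivation of the plate equation there also requires. The transpose of $b^*$ is written out. The existence theorem of \cite{Gahn} also lists higher time regularity for fixed $\e$, which serves the a priori estimates there. We neither need nor reprove it.
\end{remark}

\section{Existence, uniqueness and a priori estimates}\label{sec:exist}

\subsection{Splitting of a displacement}

We define Kirchhoff--Love fields and the horizontal moving average by
\[
\KL(U,V)(x):=\frac1\e V(\x)e_n+U(\x)-\frac{x_n}\e\nabla_{\x}V(\x),\qquad
\M g(x):=\int_{(-\frac12,\frac12)^{n-1}}g(\x+\e\bar z,x_n)\,d\bar z .
\]
Then $D(\KL(U,V))=E(U,V)$ with $y_n=x_n/\e$. The operator $\M$ is a self-adjoint contraction on $L^2$ of the infinite layer. It commutes with derivatives and fixes affine functions. Its purpose is to remove oscillations of period $\e$ from the Kirchhoff--Love part (Lemma \ref{lem:unfold}(i)).

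\begin{lemma}\label{lem:split}
Every $\phi\in H^1(\oeps,\partial_D\oes)^n$ can be written as
\[
\phi=\M\KL(U,V)+r\qquad\text{in }\oeps .
\]
Here $U$ and $V$ are smooth on $\R^{n-1}$, vanish outside $\Sigma+[-\e,\e]^{n-1}$, and depend linearly on $\phi|_{\oeps^+}$. Moreover,
\begin{align}
\|U\|_{H^1(\R^{n-1})}+\|V\|_{H^2(\R^{n-1})}&\le C\|D(\phi)\|_s,\label{eq:UV}\\
\|r\|_s+\e\|\nabla r\|_s&\le C\e\|D(\phi)\|_s,\label{eq:rs}\\
\|r\|+\e\|\nabla r\|&\le C\e\|D(\phi)\|.\label{eq:r}
\end{align}
\end{lemma}

\begin{proof}
The strip $\oeps^+$ is clamped, so $\phi|_{\oeps^+}$ extends by zero to an $H^1$-function on $\R^{n-1}\times(\e(1-\delta),\e)$. Fix $\rho\in C_0^\infty((-\frac12,\frac12)^{n-1}\times(1-\delta,1))$, even in $\bar z$, with $\int\rho=1$. Let $\gamma:=\int z_n\rho\,dz$ and
\[
m(\x):=\int\rho(z)\,\phi(\x+\e\bar z,\e z_n)\,dz,\qquad Q_\e\phi(x):=m(\x)-(x_n-\e\gamma)\nabla_{\x}m^n(\x).
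\]
Then $Q_\e\phi=\KL(U,V)$ with $V:=\e m^n$ and $U:=(m^1,\dots,m^{n-1})+\gamma\nabla_{\x}V$. We put $r:=\phi-\M Q_\e\phi$.

Consider the same formulas with $\e=1$, for arbitrary $\phi\in H^1(\widehat Z_+)^n$, where $\widehat Z_+:=(-1,2)^{n-1}\times(1-\delta,1)$. Since $\rho$ is smooth, the linear maps
\[
\phi\mapsto(\phi-\mathcal M_1Q_1\phi)|_{Z_+},\qquad\phi\mapsto D(Q_1\phi)|_Z
\]
are bounded from $H^1(\widehat Z_+)^n$ to $L^2$. Both vanish on rigid displacements. Indeed, for rigid $\phi$ we have $m=\phi(\cdot,\gamma)$ and $\partial_n\phi=-\nabla_{\x}\phi^n$, whence $Q_1\phi=\phi=\mathcal M_1\phi$. Korn's inequality \eqref{eq:korn} therefore gives
\[
\|\phi-\mathcal M_1Q_1\phi\|_{L^2(Z_+)}+\|D(Q_1\phi)\|_{L^2(Z)}\le C\|D(\phi)\|_{L^2(\widehat Z_+)} .
\]
Apply this to $y\mapsto\phi(\e(k+y))$ and sum the squares over all $k\in\Z^{n-1}$. The translates of $\widehat Z_+$ have bounded overlap, so
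\begin{equation}\label{eq:key}
\e^{-1}\|r\|_++\|E(U,V)\|_{L^2(\R^{n-1}\times(-1,1))}\le C\|D(\phi)\|_+ .
\end{equation}
The square of the second term is $2\|D_{\x}(U)\|_{L^2}^2+\frac23\|\nabla_{\x}^2V\|_{L^2}^2$. As $U$ and $V$ are supported in a fixed bounded set, \eqref{eq:UV} follows from Poincar\'e's inequality and $\|\nabla_{\x}U\|^2_{L^2}\le2\|D_{\x}(U)\|^2_{L^2}$.

Finally, \eqref{eq:korn2}, rescaled and summed over the cells, gives
\[
\|r\|_s+\e\|\nabla r\|_s\le C\big(\e\|D(r)\|_s+\|r\|_+\big),
\]
and the same inequality without the index $s$. Since $D(r)=D(\phi)-\M E(U,V)$, estimate \eqref{eq:key} yields \eqref{eq:rs} and \eqref{eq:r}.
\end{proof}

We equip $X_\e$ with the inner product
\[
(\phi,\psi)_X:=(AD(\phi),D(\psi))_s+\e^2(D(\phi),D(\psi))_f .
\]
By Lemma \ref{lem:split} it is equivalent to the $H^1$-product for fixed $\e$. The lemma also gives $\sum_{i<n}\|\phi^i\|+\e\|\phi^n\|\le C\|\phi\|_X$. Hence (A2) implies that
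\begin{equation}\label{eq:load}
\phi\mapsto(h_\e,\phi)\quad\text{is bounded in }H^2((0,T),X_\e')\text{, uniformly in }\e .
\end{equation}

\subsection{Proof of Theorem \ref{thm:exist}}

Let $H_\e:=\{\phi\in X_\e:\nabla\cdot\phi=0\text{ in }\oef\}$. We combine velocity and displacement into the single field
\begin{equation}\label{eq:xi}
\xi_\e:=\e^{-1}u_\e\ \text{ in }\oes,\qquad\xi_\e:=\e^{-1}\int_0^tv_\e\,dt'\ \text{ in }\oef .
\end{equation}
The conditions on $(v_\e,u_\e)$ in Definition 1, other than \eqref{eq:micro}, say exactly that $\xi_\e\in H^1((0,T),H_\e)$ and $\xi_\e(0)=0$.

\emph{Velocity and displacement.} Define $L:H_\e\to L^2(\oef)^{n\times n}$ by $L\phi=\e D(\phi)$, and put $\eta:=e^{-t}\xi_\e$. For test functions in $H_\e$, equation \eqref{eq:micro} becomes
\begin{equation}\label{eq:ode}
L^*L\dot\eta+\eta=F,\qquad\eta(0)=0,
\end{equation}
where the adjoint refers to $(\cdot,\cdot)_X$ and $(\cdot,\cdot)_f$, and $(F,\phi)_X=e^{-t}(h_\e,\phi)$. We have $F(0)=0$, and $F$ is bounded in $H^2((0,T),H_\e)$ by \eqref{eq:load}. Testing with $\eta$ shows that \eqref{eq:ode} has at most one solution.

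For existence, replace $L^*L$ by the invertible operator $L^*L+\mu$, $\mu>0$. This gives a linear ordinary differential equation with bounded coefficients, and we call its solution $\eta_\mu$. The derivative $\zeta:=\dot\eta_\mu$ satisfies
\[
(L^*L+\mu)\dot\zeta+\zeta=\dot F,\qquad\zeta(0)=0 .
\]
Testing with $\zeta$ gives $\|\zeta\|_{L^2((0,T),H_\e)}\le\|\dot F\|_{L^2((0,T),H_\e)}\le C$. Testing with $\dot\zeta$ and integrating the right-hand side by parts gives
\[
\int_0^T\|L\dot\zeta\|_f^2\,dt+\frac12\|\zeta(T)\|_X^2\le(\dot F(T),\zeta(T))_X-\int_0^T(\ddot F,\zeta)_X\,dt\le\frac12\|\zeta(T)\|_X^2+C .
\]
Thus $\eta_\mu$ and $L\dot\eta_\mu$ vanish at $t=0$ and are bounded in $H^1$ in time, uniformly in $\mu$ and $\e$. A weak limit as $\mu\to0$ solves \eqref{eq:ode} and has the same properties. Since $D(v_\e)=e^tL(\dot\eta+\eta)$, we obtain $D(v_\e)(0)=0$ and
\begin{equation}\label{eq:apriori}
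\|\xi_\e\|^2_{H^1((0,T),X_\e)}+\int_0^T\|D(v_\e)\|_f^2+\|\partial_tD(v_\e)\|_f^2\,dt\le C .
\end{equation}

\emph{Pressure.} Let $q\in L^2(\oef)$. In each cell, extend $q$ to the solid part by the constant that makes its mean zero, and solve the divergence equation with zero values on the boundary of the cell (Appendix \ref{app:classical}). By scaling, this defines a linear map $\mathcal B_\e:L^2(\oef)\to H_0^1(\oeps)^n$ with
\[
\nabla\cdot\mathcal B_\e q=q\ \text{ in }\oef,\qquad\|\mathcal B_\e q\|_X\le C\|\nabla\mathcal B_\e q\|\le C\|q\|_f .
\]
The functional
\[
\mathcal R\phi:=(D(v_\e),\e D(\phi))_f+(AD(\xi_\e),D(\phi))_s-(h_\e,\phi)
\]
vanishes on $H_\e$. It is zero at $t=0$, and it is bounded in $H^1((0,T),X_\e')$ by \eqref{eq:load} and \eqref{eq:apriori}. Equation \eqref{eq:micro} forces the definition $(p_\e,q)_f:=\mathcal R(\mathcal B_\e q)$. Conversely, this $p_\e$ satisfies \eqref{eq:micro}, because $\phi-\mathcal B_\e(\nabla\cdot\phi|_{\oef})\in H_\e$ for every $\phi\in X_\e$. The bound for $p_\e$ and the condition $p_\e(0)=0$ are inherited from $\mathcal R$. \qed

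\section{Compactness of the microscopic solutions}\label{sec:comp}

Lemma \ref{lem:split}, applied at each time, gives
\[
\xi_\e=\M\KL(U_\e,V_\e)+r_\e .
\]
The splitting is linear, so it commutes with $\partial_t$. By \eqref{eq:UV}--\eqref{eq:r}, \eqref{eq:apriori} and Theorem \ref{thm:exist}, a subsequence converges weakly in $H^1$ in time, with values in the spaces indicated:
\begin{equation}\label{eq:weak}
\begin{aligned}
U_\e&\wto\tu_1&&\text{in }H^1(\R^{n-1})^{n-1},&\qquad\T r_\e&\wto w&&\text{in }L^2(\Sigma,H^1(Z))^n,\\
V_\e&\wto u_0^n&&\text{in }H^2(\R^{n-1}),&\e^{-1}\T r_\e&\wto u_2&&\text{in }L^2(\Sigma,H^1(Z_s))^n,\\
\T p_\e&\wto p_0&&\text{in }L^2(\Sigma\times Z_f).
\end{aligned}
\end{equation}
All five limits vanish at $t=0$. We write $E_0:=E(\tu_1,u_0^n)$ and $w_1:=\partial_tw$.

\begin{proposition}\label{prop:comp}
Almost everywhere, $\tu_1(t)\in H_0^1(\Sigma)^{n-1}$, $u_0^n(t)\in H_0^2(\Sigma)$, $u_2(t,\x)\in H^1_\#(Z_s)^n$ and $w(t,\x)\in\W$. For $i<n$ we have, weakly in $H^1$ in time with values in $L^2$,
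\begin{align*}
\T\xi_\e^i\wto\tu_1^i-y_n\partial_iu_0^n+w^i,\qquad\e\T\xi_\e^n\wto u_0^n,\qquad\e\T D(\xi_\e)&\wto D_y(w)&&\text{on }\Sigma\times Z,\\
\T D(\xi_\e)&\wto E_0+D_y(u_2)&&\text{on }\Sigma\times Z_s .
\end{align*}
\end{proposition}

\begin{proof}
The limits $\tu_1$ and $u_0^n$ vanish outside the box $\Sigma$, which gives their boundary conditions. Lemma \ref{lem:unfold}(i), applied to $U_\e$, $V_\e$ and their derivatives, gives the limits of the Kirchhoff--Love part. The limits of the remainder are read off from \eqref{eq:weak} and $\e\T D(r_\e)=D_y(\T r_\e)$. Lemma \ref{lem:unfold}(ii) shows that $w$ and $u_2$ are periodic. We have $w=0$ in $Z_s$ because $\e^{-1}\T r_\e$ is bounded there. In $Z_f$, the function $\nabla_y\cdot w$ is the limit of $\e\T(\nabla\cdot\xi_\e)=0$.
\end{proof}

In view of \eqref{eq:xi}, this proves all convergences in Theorem \ref{thm:main} along the subsequence. Incompressibility carries one more piece of information.

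\begin{proposition}\label{prop:mass}
For all $\psi\in H^1(\Sigma,\partial_N\Sigma)$ and almost every $t$,
\begin{equation}\label{eq:mass}
\int_\Sigma\int_{Z_f}w\cdot\nabla_{\x}\psi\,dy\,d\x=\int_\Sigma\psi\Big(\int_{Z_f}\tr E_0\,dy+\Lambda(u_2)\Big)d\x .
\end{equation}
\end{proposition}

\begin{proof}
We apply the divergence theorem to $\psi\xi_\e$ in the whole layer. There is no lateral term, since $\xi_\e=0$ over $\partial_D\Sigma$ and $\psi=0$ over $\partial_N\Sigma$. The vertical component of a Kirchhoff--Love field is the same at the top and at the bottom, so only $r_\e$ contributes there:
\[
(\nabla\cdot\xi_\e,\psi)_s+(\xi_\e,\nabla_{\x}\psi)=\frac1\e\int_\Sigma\psi\,\big[r_\e^n\big]_{x_n=-\e}^{x_n=\e}\,d\x=\int_\Sigma\int_S\T\psi\ \e^{-1}\T r_\e\cdot\nu\,d\sigma\,d\x .
\]
By Proposition \ref{prop:comp}, \eqref{eq:weak} and the continuity of the trace on $S$, the limit is
\[
\int_\Sigma\int_{Z_s}\psi\,(\tr E_0+\nabla_y\cdot u_2)+\int_\Sigma\int_Z(\tu_1-y_n\nabla_{\x}u_0^n+w)\cdot\nabla_{\x}\psi=\int_\Sigma\int_S\psi\,u_2\cdot\nu .
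\]
Since $\int_\Sigma(\tu_1-y_n\nabla_{\x}u_0^n)\cdot\nabla_{\x}\psi=-\int_\Sigma\psi\tr E_0$, this is \eqref{eq:mass}.
\end{proof}

\begin{remark}\label{rem:ext}
In \cite{Gahn} the limits are defined through a linear extension $\tu_\e$ of $u_\e$ with $\|D(\tu_\e)\|\le C\|D(u_\e)\|_s$. They agree with ours. Indeed, Lemma \ref{lem:split} assigns the same pair $(U_\e,V_\e)$ to $\e^{-1}\tu_\e$ as to $\xi_\e$. By \eqref{eq:r}, the remainder of $\e^{-1}\tu_\e$ is $O(\e)$, together with its time derivative. Hence $\tu_\e$ has the same limits $\tu_1$ and $u_0^n$, and $\e^{-1}(v_\e-\partial_t\tu_\e)\rats w_1$ in all $n$ components.
\end{remark}

\section{Derivation of the Biot-plate model}\label{sec:limit}

For symmetric $\tau,\kappa\in\R^{(n-1)\times(n-1)}$, let $\chi(\tau,\kappa)$ and $\chi_0$ be the elements of $H^1_\#(Z_s)^n$ with mean zero such that, for all $\theta\in H^1_\#(Z_s)^n$,
\begin{gather}
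\int_{Z_s}A\mathcal E(\tau,\kappa):D_y(\theta)\,dy=0,\qquad\text{where }\ \mathcal E(\tau,\kappa):=\tau-y_n\kappa+D_y(\chi(\tau,\kappa)),\label{eq:cellchi}\\
\int_{Z_s}AD_y(\chi_0):D_y(\theta)\,dy=\Lambda(\theta).\label{eq:cellchi0}
\end{gather}
They exist and are unique by the Lax--Milgram lemma and Appendix \ref{app:classical}, since $\Lambda$ vanishes on constants. The cell solutions $\chi_{ij}$ and $\chi_{ij}^B$ of \cite{Gahn} are the values of $\chi(\cdot,0)$ and $\chi(0,\cdot)$ at $\frac12(e_i\otimes e_j+e_j\otimes e_i)$. The tensors $a^*,b^*,c^*$, the symmetric matrices $B^1,B^2$ and the number $\alpha^h$ are defined by
\begin{equation}\label{eq:coeff}
\begin{gathered}
\int_{Z_s}A\mathcal E(\tau,\kappa):\mathcal E(\tau',\kappa')\,dy=a^*\tau:\tau'+b^*\kappa:\tau'+b^*\kappa':\tau+c^*\kappa:\kappa',\\
\int_{Z_s}AD_y(\chi_0):(\tau-y_n\kappa)\,dy=B^1:\tau+B^2:\kappa,\qquad\alpha^h:=\Lambda(\chi_0).
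\end{gathered}
\end{equation}
We have $\chi_0\ne0$ because $\Lambda(y_ne_n)=|Z_f|$. Hence $\alpha^h=\int_{Z_s}AD_y(\chi_0):D_y(\chi_0)\,dy>0$. Testing \eqref{eq:cellchi0} with $\chi(\tau,\kappa)$ and \eqref{eq:cellchi} with $\chi_0$ gives
\begin{equation}\label{eq:recip}
\Lambda(\chi(\tau,\kappa))=-B^1:\tau-B^2:\kappa .
\end{equation}

Below we insert three types of test functions into \eqref{eq:micro}. Each time the unfolded test quantities converge strongly in $L^2$. We can therefore multiply by a function of $t$, integrate, and pass to the limit with \eqref{eq:weak}, Proposition \ref{prop:comp} and (A2). By separability, the resulting identities hold outside a null set that does not depend on the test function.

\begin{proposition}\label{prop:u2}
The pressure $p_0$ does not depend on $y$, and $u_2$ is given by \eqref{eq:correctors} up to a function of $(t,\x)$.
\end{proposition}

\begin{proof}
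Take $\phi=\e\psi(\x)\theta(x/\e)$ with $\psi\in C_0^\infty(\Sigma)$ and $\theta\in H^1_\#(Z)^n$. Then $\T D(\phi)\to\psi D_y(\theta)$, and the viscous and load terms are $O(\e)$. Hence, for almost every $(t,\x)$,
\[
\int_{Z_s}A(E_0+D_y(u_2)):D_y(\theta)\,dy=\int_{Z_f}p_0\,\nabla_y\cdot\theta\,dy .
\]
Choosing $\theta\in C_0^\infty(Z_f)^n$ shows that $p_0$ is constant on the connected set $Z_f$. By \eqref{eq:Lambda} the right-hand side is then $p_0\Lambda(\theta)$, and the identity extends to $\theta\in H^1_\#(Z_s)^n$ by density. Comparison with \eqref{eq:cellchi} and \eqref{eq:cellchi0} proves the claim.
\end{proof}

The additive function changes neither $D_y(u_2)$ nor $\Lambda(u_2)$, and we discard it.

\subsection{The generalized Darcy law}

For $i=1,\dots,n$, the Stokes cell solution $q_i\in\W$ and the permeability $K$ are defined by
\begin{equation}\label{eq:cellq}
\int_{Z_f}D_y(q_i):D_y(\omega)\,dy=\int_{Z_f}\omega^i\,dy\quad\text{for all }\omega\in\W,\qquad K_{ij}:=\int_{Z_f}D_y(q_i):D_y(q_j)\,dy .
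\end{equation}
Thus $K$ is symmetric and nonnegative, and $\int_{Z_f}q_i\,dy=Ke_i$. For $\omega\in\W$ the divergence theorem gives
\begin{equation}\label{eq:flux}
\int_{Z_f}\omega^j\,dy=\int_{\partial Z}y_j\,\omega\cdot\nu\,d\sigma .
\end{equation}
By periodicity, this is the flux through the face $\{y_j=1\}$ if $j<n$. It is zero if $j=n$, so $q_n=0$.

For each $i<n$ there is $\omega_i\in\W$ with $\int_{Z_f}\omega_i\,dy=e_i$. To construct it, use (G2) to choose a smooth periodic field that is supported in small fluid balls centred on the faces $\{y_i\in\Z\}$ and has flux $1$ through $\{y_i=1\}$. Its divergence has mean zero on $Z_f$, so it can be removed by subtracting a field in $H^1_0(Z_f)^n$. Then \eqref{eq:flux} gives the mean $e_i$.

\begin{proposition}\label{prop:w1}
We have $p_0\in L^2((0,T),H^1(\Sigma,\partial_N\Sigma))$, and $w_1$ is given by \eqref{eq:correctors}. In particular $\int_{Z_f}w_1\,dy=K(f_0-\nabla_{\x}p_0)$.
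\end{proposition}

\begin{proof}
Take $\phi=\psi(\x)\omega(x/\e)$, where $\omega\in\W$ and $\psi\in C^\infty(\overline\Sigma)$ vanishes on $\partial_D\Sigma$. This field is zero in the solid, $\nabla\cdot\phi=\nabla_{\x}\psi\cdot\omega(x/\e)$, and $\e\T D(\phi)\to\psi D_y(\omega)$. The limit of \eqref{eq:micro} is
\begin{equation}\label{eq:stokes}
\int_\Sigma\psi\int_{Z_f}D_y(w_1):D_y(\omega)\,dy\,d\x=\int_\Sigma(p_0\nabla_{\x}\psi+\psi f_0)\,d\x\cdot\int_{Z_f}\omega\,dy .
\end{equation}
For $\omega=\omega_i$ this reads $-\int_\Sigma p_0\,\partial_i\psi=\int_\Sigma G_i\psi$ with some $G_i\in L^2((0,T)\times\Sigma)$. Compactly supported $\psi$ give $\partial_ip_0=G_i$. General $\psi$ then give $\int_{\partial\Sigma}p_0\psi\,\nu_i\,d\sigma=0$ for all $i<n$, so $p_0=0$ on $\partial_N\Sigma$. Integrating by parts in \eqref{eq:stokes}, we find almost everywhere
\[
\int_{Z_f}D_y(w_1):D_y(\omega)\,dy=(f_0-\nabla_{\x}p_0)\cdot\int_{Z_f}\omega\,dy\qquad\text{for all }\omega\in\W .
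\]
Since $w_1(t,\x)\in\W$, comparison with \eqref{eq:cellq} completes the proof.
\end{proof}

The formula for the Darcy velocity follows at once. By Proposition \ref{prop:u2} and \eqref{eq:recip},
\[
\int_{Z_f}\tr E_0\,dy+\Lambda(u_2)=\alpha^hp_0-P(\tu_1,u_0^n).
\]
We insert this into \eqref{eq:mass}, differentiate in time and use Proposition \ref{prop:w1}. The result is \eqref{eq:darcy}.

\subsection{The plate equation}

Take $\phi=\KL(U,V)$ with $U$ and $V$ smooth and compactly supported in $\Sigma$. Then $\T D(\phi)\to E(U,V)$, the viscous term is $O(\e)$, and the load term tends to $\ell(U,V)$. Therefore
\[
\int_\Sigma\int_{Z_s}A(E_0+D_y(u_2)):E(U,V)\,dy\,d\x-\int_\Sigma p_0\int_{Z_f}\tr E(U,V)\,dy\,d\x=\ell(U,V).
\]
By Proposition \ref{prop:u2},
\[
E_0+D_y(u_2)=\mathcal E(D_{\x}(\tu_1),\nabla_{\x}^2u_0^n)+p_0D_y(\chi_0).
\]
By \eqref{eq:cellchi} and \eqref{eq:coeff}, the first summand contributes $\mathcal A(\tu_1,u_0^n;U,V)$. The second combines with the pressure term to give $\int_\Sigma p_0P(U,V)\,d\x$. This is \eqref{eq:plate}, which extends to all admissible $U,V$ by density.

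\subsection{Uniqueness for the macroscopic model}

On each horizontal section of $Z_+$, the tangential entries of $D_y(\chi(\tau,\kappa))$ have mean zero by periodicity. So (A1) and Jensen's inequality give, with constants $c,c'>0$,
\begin{equation}\label{eq:coercive}
\int_{Z_s}A\mathcal E(\tau,\kappa):\mathcal E(\tau,\kappa)\,dy\ge c\int_{1-\delta}^1|\tau-y_n\kappa|^2\,dy_n\ge c'(|\tau|^2+|\kappa|^2).
\end{equation}
Now let $(p_0,\tu_1,u_0^n)$ be a weak solution with zero loads. Test \eqref{eq:darcy} with $p_0$ and \eqref{eq:plate} with $(\partial_t\tu_1,\partial_tu_0^n)$, and add. The terms containing $P$ cancel, which leaves
\[
\frac12\frac{d}{dt}\Big(\alpha^h\|p_0\|_{L^2(\Sigma)}^2+\mathcal A(\tu_1,u_0^n;\tu_1,u_0^n)\Big)=-\int_\Sigma K\nabla_{\x}p_0\cdot\nabla_{\x}p_0\,d\x\le0 .
\]
The initial values are zero, $\alpha^h>0$, and \eqref{eq:coercive} holds. Hence $p_0$, $D_{\x}(\tu_1)$ and $\nabla_{\x}^2u_0^n$ vanish, and the boundary conditions give $\tu_1=0$ and $u_0^n=0$.

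The weak solution is thus unique, and it determines the remaining limits through \eqref{eq:correctors}. Every subsequence has a further subsequence with these limits, so the whole sequence converges. This proves Theorem \ref{thm:main}. \qed

\appendix

\section{Two classical results}\label{app:classical}

Let $G\subset\R^n$ be a bounded, connected Lipschitz domain.

\emph{Divergence equation} \cite[Section III.3]{Galdi}. The divergence has a bounded linear right inverse from $\{q\in L^2(G):\int_Gq=0\}$ to $H_0^1(G)^n$. We use this for $G=Z$ and $G=Z_f$.

\emph{Korn's inequality} \cite[Chapter I, \S2]{OSY}. For every $\phi\in H^1(G)^n$ there is a rigid displacement $R$, that is, an affine map with skew-symmetric gradient, such that
\begin{equation}\label{eq:korn}
\|\phi-R\|_{H^1(G)}\le C_G\|D(\phi)\|_{L^2(G)} .
\end{equation}
The rigid displacements form a finite-dimensional space, on which $\|\cdot\|_{L^2(Z_+)}$ is a norm. Hence
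\begin{equation}\label{eq:korn2}
\|\phi\|_{H^1(G)}\le C\big(\|D(\phi)\|_{L^2(G)}+\|\phi\|_{L^2(Z_+)}\big)\qquad\text{for }G\in\{Z,Z_s\}.
\end{equation}
In particular, $\|D(\cdot)\|_{L^2}$ is an equivalent norm on $\W$. It is also one on $H^1_\#(Z_s)^n/\R^n$. Indeed, for periodic $\phi$ and $i<n$ we have $\int_{Z_+}\partial_i\phi\,dy=0$, so \eqref{eq:korn} gives $|\partial_iR|\le C\|D(\phi)\|_{L^2(Z_s)}$. These $n-1$ vectors determine the skew-symmetric matrix $\nabla R$.

\section{Two-scale convergence and unfolding}\label{app:unfold}

Following \cite{NJ}, we write $\phi_\e\rats\phi_0$ if
\[
\frac1\e\int_0^T\int_{\oeps}\phi_\e\,\Psi\Big(t,\x,\frac x\e\Big)dx\,dt\to\int_0^T\int_\Sigma\int_Z\phi_0\Psi\,dy\,d\x\,dt
\]
for all $\Psi\in L^2((0,T)\times\Sigma,C^0_\#(\overline Z))$. Convergence ``in the fluid'' or ``in the solid'' means that the sequence and its limit are extended by zero to the other phase. The unfolding operator \cite{CDG} is
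\[
\T\phi(\x,y):=\phi(\e(k+y))\qquad\text{for }\x\in\e(k+Y),\ y\in Z,
\]
with time as a parameter. It is multiplicative, and a change of variables gives
\[
\int_\Sigma\int_Z\T\phi\cdot\T\psi\,dy\,d\x=(\phi,\psi),\qquad\nabla_y\T\phi=\e\T\nabla\phi,
\]
also on each phase separately. For periodic $\theta$ we have $\T(\theta(\cdot/\e))=\theta$. For $\psi=\psi(\x)$ we have $\T\psi\to\psi$, uniformly if $\psi\in C^0(\overline\Sigma)$, and hence in $L^2(\Sigma\times Y)$ if $\psi\in L^2(\Sigma)$. Smooth products $\psi(t,\x)\theta(y)$ span a dense set of test functions. So, whenever $\T\phi_\e$ is bounded in $L^2$, the convergence $\phi_\e\rats\phi_0$ is equivalent to $\T\phi_\e\wto\phi_0$ in $L^2$.

\begin{lemma}\label{lem:unfold}
\begin{enumerate}[label=(\roman*)]
\item If $\phi_\e\wto\phi$ in $L^2((0,T)\times\R^{n-1})$, then $\T\M\phi_\e\wto\phi$ in $L^2((0,T)\times\Sigma\times Z)$.
\item Let $r_\e\in L^2((0,T),H^1(\oeps))$ and $G\in\{Z,Z_s\}$. If $\T r_\e\wto r_0$ in $L^2((0,T)\times\Sigma,H^1(G))$, then $r_0(t,\x)\in H^1_\#(G)$ almost everywhere.
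\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi\in C_0^\infty((0,T)\times\Sigma)$, extended by zero.

(i) Let $\theta$ be smooth and $Y$-periodic on $\overline Z$, and put $\bar\theta:=\int_{-1}^1\theta\,dy_n$. Since $\M$ is self-adjoint,
\[
\int_0^T\big(\M\phi_\e,\psi\,\theta(\cdot/\e)\big)\,dt=\int_0^T\int_{\R^{n-1}}\phi_\e\,\M\big(\psi\,\bar\theta(\cdot/\e)\big)\,d\x\,dt .
\]
The operator $\M$ averages over exactly one period. Hence $\M(\psi\,\bar\theta(\cdot/\e))\to\psi\int_Z\theta\,dy$ uniformly, with supports in a fixed bounded set. As $\T\M\phi_\e$ is bounded in $L^2$, the claim follows.

(ii) The function
\[
y\mapsto\int_0^T\int_\Sigma\T(\psi r_\e)\,d\x\,dt=\e^{n-1}\sum_{k\in\Z^{n-1}}\int_0^T(\psi r_\e)(t,\e(k+y))\,dt
\]
is a periodization, so it belongs to $H^1_\#(Z)$. Since $\T\psi\to\psi$ and $\nabla_y\T\psi\to0$ uniformly, it converges weakly in $H^1(G)$ to $\int_0^T\int_\Sigma\psi r_0\,d\x\,dt$. This integral therefore lies in the closed subspace $H^1_\#(G)$ for every $\psi$. Hence the component of $r_0$ orthogonal to that subspace vanishes almost everywhere.
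\end{proof}

\end{document}
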